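\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\f}{\mathfrak}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}

\begin{document}

\title[The Homogeneity Conjecture for generic metrics]{The Homogeneity Conjecture for generic invariant Riemannian metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wolf's Homogeneity Conjecture has recently been disproved. We show that on every compact simply connected homogeneous space $G/H$ it nevertheless holds for almost every invariant Riemannian metric, for the finite subgroups of $G$ that move no point to a conjugate point. If $G$ is not simply laced, the order of the subgroup must also be prime to the edge multiplicities of its Dynkin diagram. This condition cannot be omitted.

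\vspace{2mm}\noindent Key words and phrases: Clifford--Wolf translations, Homogeneity Conjecture, homogeneous Riemannian manifolds, Killing vector fields of constant length.
\end{abstract}

\maketitle

\section*{Introduction and the main results}

An isometry $\gamma$ of a Riemannian manifold $(M,g)$ is a {\it Clifford--Wolf translation} if the distance from $x$ to $\gamma x$ is independent of $x$. An isometry with a transitive centralizer has this property. In particular, if a Riemannian quotient $\Gamma\backslash M$ of a simply connected manifold is homogeneous, then $\Gamma$ consists of Clifford--Wolf translations. The {\it Homogeneity Conjecture} of J.\,A.~Wolf asserts the converse for homogeneous $(M,g)$.

Wolf proved the conjecture for spheres \cite{W61} and for symmetric spaces \cite{W62}; see also \cite{Fr,Oz74}. It was later verified for several other classes of spaces, which are surveyed in \cite{W23}. Its infinitesimal version concerns Killing vector fields of constant length. These were classified on normal homogeneous spaces of simple groups by M.~Xu and Wolf \cite{XW}. Yu.\,G.~Nikonorov \cite{Nik} studied them for arbitrary invariant metrics, and asked whether they always have a transitive centralizer \cite[Question 2]{Nik}.

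In 2025, M.~Xu and S.~Deng \cite{XD} disproved the conjecture, using a special left-invariant metric on $Sp(2)$. Further counterexamples, on $Sp(n)$ and $SU(2k)$ and on normal homogeneous spaces, appear in \cite{Inf,YZ}; see also \cite{CWI}. It is then natural to ask whether such failures are typical or exceptional. We prove that, for a large class of translations, they are exceptional on {\it every} compact simply connected homogeneous space. Unlike the earlier positive results for compact spaces, ours assume nothing about the isotropy subgroup or the curvature.

\smallskip
Throughout, $G$ is a compact connected Lie group acting effectively and transitively on a simply connected manifold $M=G/H$. The set $\cM$ of $G$-invariant Riemannian metrics is an open convex cone in a finite-dimensional vector space, so it carries a Lebesgue measure.

We call a Clifford--Wolf translation $\gamma$ {\it regular} if $\gamma x$ is not conjugate to $x$ along any minimizing geodesic, for any $x\in M$. This holds if $\gamma x$ never lies in the cut locus of $x$, and in particular if the displacement is less than the injectivity radius.

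Assign the number $1$ to each simple ideal of the Lie algebra $\f g$ of type $A$, $D$ or $E$, the number $2$ to those of type $B_n$, $C_n$ ($n\ge2$) or $F_4$, and the number $3$ to those of type $G_2$. Let $r(G)$ be the least common multiple of these numbers. Thus $r(G)$ divides $6$, and $r(G)=1$ if $G$ is simply laced.

\begin{theorem}\label{t1}
There is a meagre set $\cN\subset\cM$ of measure zero such that the following holds for every $g\in\cM\setminus\cN$. Let $\Gamma\subset G$ be a finite subgroup of order prime to $r(G)$. Suppose that every element of $\Gamma$ outside the center of $G$ is a regular Clifford--Wolf translation of $(M,g)$. Then $\Gamma\backslash(M,g)$ is homogeneous.
\end{theorem}

Example \ref{e1} below shows that $\cN$ cannot be taken empty. Example \ref{e2} shows that the condition on the order cannot be dropped. We do not know whether regularity is necessary, and we do not treat isometries outside~$G$.

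The main step concerns a single isometry. Its proof uses no classification of homogeneous spaces.

\begin{theorem}\label{t2}
Let $\gamma\in G$. Suppose that $r(G)=1$, or that $\gamma$ has finite order prime to $r(G)$. If the centralizer of $\gamma$ in $G$ is not transitive on $M$, then the metrics $g\in\cM$ for which $\gamma$ is a regular Clifford--Wolf translation form a nowhere dense set of measure zero.
\end{theorem}

In particular, Nikonorov's question has an affirmative answer for generic metrics.

\begin{corollary}\label{c1}
Let $G$ be semisimple and $g\in\cM\setminus\cN$. Then every Killing vector field $X\in\f g$ of constant length on $(M,g)$ has a transitive centralizer in $G$.
\end{corollary}

The proof of theorem \ref{t2} runs as follows. A regular translation is the time-one map of a geodesic vector field $V$. An Euler characteristic argument gives one integral curve of $V$ that is also a geodesic of a normal metric. The squared displacement is a concave function of the metric, and for generic $g$ this forces {\it all} integral curves to be such geodesics. Their generators define a reduction of a principal bundle. The integrality of its periods, together with a splitting argument, then yields transitivity.

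Section 1 contains the examples. Sections 2 and 3 construct $V$ and study it for generic metrics. Section 4 contains two lemmas on subgroups of maximal rank. Theorem \ref{t2} is proved in section 5, and theorem \ref{t1} and corollary \ref{c1} in section 6. Section 7 lists some open questions.

\section{Examples}

\begin{example}\label{e1}
The counterexample of \cite{XD} is a cyclic group of odd order acting by left translations on $M=G=Sp(2)$, with a left-invariant metric arbitrarily close to a bi-invariant one. For a bi-invariant metric, the cut locus of the identity consists of the matrices with eigenvalue $-1$, so it contains no element of odd order. Hence these translations are regular. Since $r(G)=2$, the group satisfies the assumptions of theorem \ref{t1}, and the metric must lie in $\cN$.
\end{example}

\begin{example}\label{e2}
Let $G=Spin(7)\times G_2$ act on $M=Spin(7)$ by left and right translations. In the first factor take the quaternion group
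$$
\Gamma=\{\pm1,\ \pm e_1e_2,\ \pm e_2e_3,\ \pm e_1e_3\}.
$$
The elements $\pm1$ are central. Each of the other six has centralizer $so(2)\oplus so(5)\oplus\f g_2$ in $\f g$, which is transitive because $so(7)=so(5)+\f g_2$. So $\Gamma$ consists of Clifford--Wolf translations for every $g\in\cM$. These six elements lie outside the cut locus of the identity for a bi-invariant metric. Hence they are regular for all nearby metrics.

If $g$ is not bi-invariant, its connected isometry group is $G$. Indeed, by \cite{OT} this group consists of products of left and right translations, and $\f g_2$ is maximal in $so(7)$. The centralizer of $\Gamma$ in $\f g$ is $so(4)\oplus\f g_2$, of dimension $20<\dim M$. Thus $\Gamma\backslash(M,g)$ is inhomogeneous for a nonempty open set of metrics. We claim no priority for this example; compare \cite{YZ,CWI}.
\end{example}

\section{Preliminaries on Clifford--Wolf translations}

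Fix an $\Ad(G)$-invariant inner product $\langle\cdot,\cdot\rangle$ on $\f g$, normalized as follows. Let $S$ be a maximal torus with Lie algebra $\f s$. We regard a root $\alpha$ as a real form on $\f s$, so that $\Ad(\exp X)$ acts on its root space by $e^{i\alpha(X)}$. The coroot $\alpha^\vee\in\f s$ satisfies $\alpha(\alpha^\vee)=2$ and $\exp(2\pi\alpha^\vee)=1$. We require $\langle\alpha^\vee,\alpha^\vee\rangle=2$ for the long roots of every simple ideal. Then
\begin{equation}\label{coroot}
\langle X,\alpha^\vee\rangle=r_\alpha\,\alpha(X),\qquad X\in\f s,
\end{equation}
where $r_\alpha$ is a positive integer dividing $r(G)$.

For $x\in M$, let $H_x$ be the isotropy subgroup, $\f h_x$ its Lie algebra, and $\f m_x=\f h_x^\perp$. The group $H_x$ is connected because $M$ is simply connected. Hence, if a torus $S\subset G$ contains a maximal torus $T$ of $H_x$, then $S\cap H_x=T$.

We write $X(x)$ for the value at $x$ of the Killing field $X\in\f g$. The {\it normal metric} $b\in\cM$ is the one for which $X\mapsto X(x)$ is an isometry $\f m_x\to T_xM$. Its geodesics through $x$ are the curves $\exp(tX)x$ with $X\in\f m_x$.

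Fix $\gamma\in G$. Let $Z$ be the identity component of its centralizer, with Lie algebra $\f z$. The group $Z$ has maximal rank in $G$. The element $\gamma$ is central in $Z$, so it lies in every maximal torus of $Z$. The centralizer is transitive if and only if $\f g=\f z+\f h_x$ for some, and then for every, $x$.

For an invariant symmetric tensor $q$ and a piecewise smooth curve $c:[0,1]\to M$, put $E_q(c)=\int_0^1q(\dot c,\dot c)\,dt$. For $g\in\cM$, with distance function $\rho_g$, put
\begin{equation}\label{energy}
e(g)=\min\{E_g(c)\,|\,c(1)=\gamma c(0)\}=\min_{x\in M}\rho_g(x,\gamma x)^2 .
\end{equation}
We call the curves attaining this minimum {\it $g$-minimizers}. By the first variation formula, each of them extends to a $g$-geodesic with
\begin{equation}\label{inv}
c(t+1)=\gamma c(t),\qquad t\in\mathbb R;
\end{equation}
compare \cite{Oz69}. The isometry $\gamma$ is a Clifford--Wolf translation exactly when a minimizer starts at every point. Let $\cR_\gamma\subset\cM$ be the set of metrics for which $\gamma$ is a regular Clifford--Wolf translation.

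\begin{lemma}\label{field}
For $g\in\cR_\gamma$ there is a smooth $Z$-invariant vector field $V$ on $M$ whose integral curves, restricted to $[0,1]$, are $g$-minimizers.
\end{lemma}

\begin{proof}
Let $\pi:TM\to M$ be the projection. Let $Y$ be the set of $w\in TM$ such that $\exp_{\pi(w)}w=\gamma\pi(w)$ and $\exp_{\pi(w)}$ is nonsingular at $w$. Invariant metrics are real analytic. So $Y$ is an analytic submanifold, and $\pi:Y\to M$ is a local diffeomorphism.

By regularity, the compact set $\Sigma$ of initial velocities of minimizers equals $\{w\in Y\,|\,g(w,w)=e(g)\}$. Since $\pi(\Sigma)=M$, the set $\Sigma$ has an interior point in $Y$. By analyticity it contains the whole component $Y_0$ of $Y$ through that point. Then $Y_0$ is compact, so $\pi:Y_0\to M$ is a covering and hence a diffeomorphism. Let $V$ be its inverse.

The group $Z$ preserves $\Sigma$, and by (\ref{inv}) so does the geodesic flow. By connectedness both preserve the component $Y_0$ of $\Sigma$. This proves the lemma.
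\end{proof}

\begin{lemma}\label{count}
There is a countable set $A\subset\f z$ with the following property. If $X\in\f m_x$ and the curve $\exp(tX)x$ satisfies {\rm(\ref{inv})}, then $X\in\Ad(Z)A$.
\end{lemma}

\begin{proof}
Both $X$ and $\Ad(\gamma)X$ belong to $\f m_{\gamma x}$, and both represent the velocity at $t=1$. So $X\in\f z$. Fix a maximal torus $S$ of $Z$. After moving the curve by an element of $Z$, we have $X\in\f s$.

Put $T_1=S\cap H_x$. Then $X$ is orthogonal to the Lie algebra $\f t_1$ of $T_1$, and $\exp X\in\gamma T_1$. For a given closed subgroup $T_1\subset S$ these conditions define a discrete set, because $\exp:\f s\cap\f t_1^\perp\to S/T_1$ is a covering. A torus has only countably many closed subgroups.
\end{proof}

\section{Minimizers of generic invariant metrics}

\begin{lemma}\label{one}
For every $g\in\cR_\gamma$, at least one $g$-minimizer is a geodesic of the normal metric $b$.
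\end{lemma}

\begin{proof}
Let $S$ be a maximal torus of $Z$. Choose $x_1\in M$ so that $S$ contains a maximal torus $T$ of $H_{x_1}$. The centralizer $L$ of $T$ in $G$ is connected and contains $S$. The orbit $F=Lx_1\cong L/T$ is a component of the fixed point set of $T$.

The field $V$ of lemma \ref{field} is $S$-invariant. So it is tangent to $F$, and it projects to the flag manifold $S\backslash F=S\backslash L$. This manifold has positive Euler characteristic, so the projected field has a zero. Hence $V(x)=X(x)$ for some $x\in F$ and $X\in\f s$, and we may take $X\perp\f t$. By $S$-invariance, $\exp(tX)x$ is an integral curve of $V$.

The orthogonal projection of $X$ to $\f h_x$ commutes with $T$, which is a maximal torus of $H_x$. So this projection lies in $\f t$ and is therefore zero. Thus $X\in\f m_x$.
\end{proof}

Assertion 1) below rests on the differentiability of a concave function, as in Ma\~n\'e's work on generic Lagrangians \cite{Ma}. Assertion 2) is stronger than what differentiability gives, and it depends on lemmas \ref{count} and \ref{one}.

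\begin{prop}\label{generic}
For all $g\in\cR_\gamma$ outside a set of measure zero in $\cM$, the following hold:

{\rm 1)} for each invariant symmetric tensor $q$, the number $E_q(c)$ is the same for all $g$-minimizers $c$;

{\rm 2)} every $g$-minimizer is a geodesic of $b$.
\end{prop}

\begin{proof}
By (\ref{energy}), $e$ is a minimum of linear functions on $\cM$. So it is concave, continuous, and differentiable almost everywhere. If $c$ is a $g$-minimizer, the linear function $q\mapsto E_q(c)$ dominates $e$ and agrees with it at $g$. If $e$ is differentiable at $g$, this linear function must be the differential of $e$. This proves 1).

Put $\varphi_g(s)=e(g+sb)$ and $D=\{\langle X,X\rangle\,|\,X\in A\}$. The set $D$ is countable. Let $\cN'$ be the set of $g\in\cM$ such that $\varphi_g$ has a supporting line at $0$ with slope in $D$, but is not affine on any neighborhood of $0$. Both the existence of such a line and affineness near $0$ are $F_\sigma$ conditions, so $\cN'$ is a Borel set.

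The points at which a concave function of one variable has a supporting line of a given slope form an interval, and the function is affine on this interval. So each line parallel to $b$ meets $\cN'$ in at most two points for each element of $D$. By Fubini's theorem, $\cN'$ has measure zero.

Let $g\in\cR_\gamma\setminus\cN'$. For every $g$-minimizer $c$ we have
\begin{equation}\label{support}
\varphi_g(s)\le E_g(c)+sE_b(c),\qquad\text{with equality at }s=0 .
\end{equation}
By lemmas \ref{one} and \ref{count}, some minimizer has $E_b(c)\in D$. Hence $\varphi_g$ is affine near $0$. It follows that (\ref{support}) is an equality near $0$ for {\it every} $g$-minimizer $c$. So $c$ minimizes both $E_g$ and $E_g+sE_b$ for some $s\ne0$. It is therefore a critical point of $E_b$, that is, a geodesic of $b$.
\end{proof}

\section{Some lemmas on subgroups of maximal rank}

The splitting step in the next proof is a special case of Walschap's theorem on flat metric foliations in nonnegative curvature \cite{Wa}. We include the argument.

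\begin{lemma}\label{split}
Suppose that for every $x\in M$, each maximal torus of $H_x$ that lies in $Z$ acts trivially on $\f g/(\f z+\f h_x)$. Then $\f z+\f h$ contains the ideal of $\f g$ generated by $\f h$.
\end{lemma}

\begin{proof}
Give $C=G/Z$ its normal metric. It is compact, simply connected, and nonnegatively curved. Consider the action of $H$ on $C$. The assumption says that if a maximal torus $T$ of $H$ fixes $y\in C$, then $T$ acts trivially on the normal space $\nu_y$ of the orbit $Hy$. In that case the identity component of the stabilizer of $y$ also acts trivially on $\nu_y$.

The set of points fixed by some maximal torus of $H$ is compact and nonempty. By the slice theorem it is also open, and the orbit dimension is locally constant on it. So this set is all of $C$, and the tangent spaces of the orbits form a smooth distribution $\mathcal D$.

If $T$ fixes $y$, it fixes no nonzero vector in $\mathcal D_y$. Hence $\nu_y$ is the tangent space of the fixed point set $C^T$ at each $y\in C^T$. So $\nu=\mathcal D^\perp$ is integrable, with totally geodesic leaves.

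Along a geodesic in such a leaf, $\mathcal D$ is parallel. It is spanned by the Killing fields from $\f h$, which are Jacobi fields. Thus the shape operators $B(t)$ of the orbits, with a suitable sign, satisfy
$$
B'+B^2+R=0\quad\text{for all }t\in\mathbb R,
$$
where $R\ge0$ is the Jacobi operator. We may assume that $d=\dim\mathcal D>0$, since otherwise $\mathcal D$ is trivially parallel. The function $u=\tr B$ satisfies $u'\le-u^2/d$ on the whole line, so $u=0$. Then $\tr B^2=-\tr R\le0$, and $B=0$. Both $\mathcal D$ and $\mathcal D^\perp$ are now totally geodesic, so $\mathcal D$ is parallel.

The de Rham decomposition of $C$ has no flat factor. So $C$ has only finitely many parallel distributions, and the connected group $G$ preserves each of them. At the base point of $C$, the $G$-invariance of $\mathcal D$ says that $\Ad(k)\f h\subset\f z+\f h$ for all $k\in G$.
\end{proof}

Let $\f g_1,\f g_2,\dots$ denote the simple ideals of $\f g$. Let $\f h_i$ be the projection of $\f h$ to $\f g_i$, and let $\f a_i$ be the orthogonal complement in $\f h$ of the kernel of this projection.

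\begin{lemma}\label{indep}
Suppose that $Z$ is transitive on $M$, and that $\Ad(\gamma)$ is nontrivial on both $\f g_i$ and $\f g_j$, where $i\neq j$. Then $\f a_i\perp\f a_j$.
\end{lemma}

\begin{proof}
The assertion is unchanged by conjugating $H$. So we may assume that $Z$ contains a maximal torus $T$ of $H$. Let $\f k_i\supset\f t$ be the subalgebra of elements of $\f h$ whose projection to $\f g_i$ lies in $\f z$. Let $\f n_i$ be its orthogonal complement in $\f h$. Define $\f k_j$ and $\f n_j$ in the same way.

Transitivity gives $\f h=\f k_i+\f k_j$, that is, $\f n_i\cap\f n_j=0$. Both spaces are sums of root spaces of $\f h$, so they are orthogonal. Hence $\f n_i\subset\f k_j$ and $\f n_j\subset\f k_i$, which gives $[\f n_i,\f n_j]\subset\f n_i\cap\f n_j=0$. It follows that $\f n_i+[\f n_i,\f n_i]$ is orthogonal to $\f n_j+[\f n_j,\f n_j]$.

The space $\f n_i+[\f n_i,\f n_i]$ is the orthogonal complement of the largest ideal of $\f h$ contained in $\f k_i$; see \cite[Lemma 6]{Nik}. Since $H$ is transitive on the factor of $G/Z$ that corresponds to $\f g_i$, this ideal acts trivially on that factor. The simple algebra $\f g_i$ acts there effectively. So the ideal is the kernel of $\f h\to\f g_i$, and $\f n_i+[\f n_i,\f n_i]=\f a_i$. The same holds for $j$.
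\end{proof}

\section{Centralizers of regular Clifford--Wolf translations}

In this section $\gamma$ satisfies the arithmetic assumption of theorem \ref{t2}, and $g\in\cR_\gamma$ has properties 1) and 2) of proposition \ref{generic}. We will show that $Z$ is transitive.

Let $V$ be the field of lemma \ref{field}. Define $\mu(x)\in\f m_x$ to be the element whose Killing field equals $V$ at $x$. The map $\mu:M\to\f g$ is smooth and $Z$-equivariant. By property 2), the integral curve of $V$ through $x$ is $\exp(t\mu(x))x$, so
\begin{equation}\label{mu}
\exp(-\mu(x))\,\gamma\in H_x .
\end{equation}
By lemma \ref{count}, $\mu(M)$ lies in a countable union of $\Ad(Z)$-orbits in $\f z$. Since $M$ is connected, {\it $\mu(M)$ is a single $\Ad(Z)$-orbit}.

\begin{prop}\label{key}
Let $x\in M$, and let $T\subset Z$ be a maximal torus of $H_x$. Then $T$ acts trivially on $\f g/(\f z+\f h_x)$.
\end{prop}

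\begin{proof}
By equivariance, $v=\mu(x)\in\f z$ commutes with $T$. Choose a maximal torus $S$ of $Z$ with $T\subset S$ and $v\in\f s$. By (\ref{mu}), the element $h=\exp(-v)\gamma$ lies in $S\cap H_x=T$.

Let $G'$ be the identity component of the centralizer of $h$ in $G$, and let $Z'$ be the identity component of $Z\cap G'$. Both groups contain $S$. On the Lie algebra $\f g'$ of $G'$ we have
\begin{equation}\label{onG}
\Ad(\gamma)=\Ad(\exp v).
\end{equation}

{\bf Step 1.} {\it We have $\f g=\f z+\f h_x+\f g'$.}

The map $\mu$ is an equivariant submersion onto a $Z$-orbit. So $T_xM$ is the sum of the tangent spaces of $Zx$ and of the fiber $\mu^{-1}(v)$. By (\ref{mu}), $h$ fixes this fiber pointwise. The vectors in $T_xM=\f g/\f h_x$ fixed by $h$ form the image of $\f g'$, and the claim follows.

\smallskip
{\bf Step 2.} {\it Construction of a $2$-form on $Z'\backslash G'$.}

For $k\in G'$, the element $h\in Z$ fixes $kx$. Hence $\mu(kx)\in\f z'\cap\Ad(Z)v$. This set is a finite union of $\Ad(Z')$-orbits, because each such orbit meets the finite set $\f s\cap\Ad(Z)v$. Since $G'$ is connected, $\mu(G'x)=\Ad(Z')v$.

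Let $K$ be the centralizer of $v$ in $Z'$. It is connected and contains $S$. The submanifold
$$
P=\{k\in G'\,|\,\mu(kx)=v\}
$$
is a principal $K$-subbundle of $G'\to Z'\backslash G'$. It is invariant under right multiplication by $T$.

Let $\theta$ be the restriction to $P$ of the right-invariant form $\langle v,dk\,k^{-1}\rangle$. It is invariant under $K$ on the left and under $T$ on the right. On the vertical field generated by $Y\in\f k$ it has the constant value $\langle v,Y\rangle$. Therefore $d\theta$ descends to a $2$-form $\omega$ on $Z'\backslash G'$.

On the generator of right multiplication by $\exp(t\xi)$, $\xi\in\f t$, the value of $\theta$ at $k\in P$ is $\langle v,\Ad(k)\xi\rangle$. This is zero, since $v=\mu(kx)\in\f m_{kx}$ and $\Ad(k)\xi\in\f h_{kx}$. Cartan's formula now gives
\begin{equation}\label{basic}
\iota_\xi\,\omega=0,\qquad\xi\in\f t .
\end{equation}

{\bf Step 3.} {\it Every simple ideal $\f a$ of $\f g'$ lies in $\f z$ or is orthogonal to $\f t$.}

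Suppose not. Then $\f a$ has a root $\alpha$ such that the eigenvalue $e^{i\alpha(v)}$ of $\Ad(\gamma)$ differs from $1$; see (\ref{onG}). The Weyl group of $\f a$ acts irreducibly, and $\f t$ projects nontrivially to $\f a$. So some $n\in G'$ normalizing $S$ satisfies $\alpha(\Ad(n)\f t)\ne0$.

Let $j:SU(2)\to G'$ be the homomorphism associated with $\alpha$. It maps the diagonal circle $U(1)$ to the circle $\exp(t\alpha^\vee)$. Consider the sphere
$$
f:S^2=U(1)\backslash SU(2)\to Z'\backslash G',\qquad f(U(1)u)=Z'j(u)n .
$$
For $\tau\in T$ put $\tau'=n\tau n^{-1}\in S$. Then $Z'j(u)n\tau=Z'\tau'^{-1}j(u)\tau'n$. So $f$ is equivariant for an action of $T$ on $S^2$ by rotations, and this action is nontrivial by the choice of $n$. By (\ref{basic}), $f^*\omega$ vanishes away from the two poles. Thus $\int f^*\omega=0$.

We now compute this integral in a second way. Represent $f$ by a map of a disc whose boundary goes to one point, and lift it to $P$. The lifted boundary has the form $\ell(t)p$, where $p\in P$ and $\ell$ is a loop in $K$. This loop is homotopic in $K$ to $\exp(2\pi t\lambda)$, $0\le t\le1$, for some $\lambda\in\f s$. The form $\langle v,dk\,k^{-1}\rangle$ is closed on $K$, because $v$ is central in $\f k$. So Stokes' theorem gives
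$$
0=\int f^*\omega=2\pi\langle v,\lambda\rangle .
$$

The class of $\ell$ in $\pi_1(Z')$ is the image of $[f]$ under the boundary map of the bundle $G'\to Z'\backslash G'$. The map $u\mapsto j(u)n$ is a bundle map from the Hopf bundle, so this class is represented by $\exp(\pm2\pi t\alpha^\vee)$. The kernel of $\pi_1(S)\to\pi_1(Z')$ is the coroot lattice of $\f z'$. Hence
$$
\lambda=\pm\alpha^\vee+\sum_\beta n_\beta\beta^\vee,
$$
where $n_\beta\in\mathbb Z$ and $\beta$ runs over the roots of $\f z'$. For these roots, (\ref{onG}) gives $\beta(v)\in2\pi\mathbb Z$. By (\ref{coroot}),
$$
0=\langle v,\lambda\rangle\equiv\pm\,r_\alpha\alpha(v)\pmod{2\pi\mathbb Z}.
$$
So $\Ad(\gamma)$ has an eigenvalue $e^{i\alpha(v)}\ne1$ whose order divides $r(G)$. This contradicts the assumption on $\gamma$, and step 3 is proved.

\smallskip
The center of $\f g'$ lies in $\f s\subset\f z$, and an ideal of $\f g'$ orthogonal to $\f t$ commutes with $T$. By step 3, $T$ therefore acts trivially on $\f g'/(\f g'\cap\f z)$. Step 1 completes the proof.
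\end{proof}

\begin{prop}\label{trans}
Under the assumptions of this section, $Z$ is transitive on $M$.
\end{prop}

\begin{proof}
Let $o$ be the base point of $M=G/H$. Let $\f f$ be the ideal of $\f g$ that is the orthogonal complement of the ideal generated by $\f h$. By proposition \ref{key} and lemma \ref{split}, $\f g=\f z+\f h+\f f$. It remains to show that $\f f\subset\f z$. We denote the orthogonal projection to $\f f$ by a subscript.

We have $\f f\subset\f m_o$, and $H$ acts trivially on $\f f$. So for each $Y\in\f f$ the quadratic form $\langle X,Y\rangle^2$, $X\in\f m_o$, defines an invariant symmetric tensor $q$. Put $\sigma(k)=\Ad(k^{-1})\mu(ko)\in\f m_o$. The integral curve of $V$ through $ko$ is $c(t)=k\exp(t\sigma(k))o$, and $E_q(c)=\langle\sigma(k),Y\rangle^2$. By property 1) and the connectedness of $G$, the function $\langle\sigma(k),Y\rangle$ is constant. Writing $v=\mu(o)$, we obtain
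$$
\Ad(k)v_{\f f}=\mu(ko)_{\f f}\in\f z,\qquad k\in G .
$$
Hence $\Ad(\gamma)$ is trivial on the ideal generated by $v_{\f f}$.

By (\ref{mu}), $\Ad(\gamma)$ equals $\exp(\ad v_{\f f})$ on $\f f$. So it is also trivial on the complementary ideal in $\f f$. Thus $\f f\subset\f z$.
\end{proof}

\begin{proof}[Proof of theorem \ref{t2}]
If $Z$ is not transitive, then $\cR_\gamma$ has measure zero by propositions \ref{generic} and \ref{trans}.

Let $\mathcal C$ be the set of metrics for which $\gamma$ is a Clifford--Wolf translation. It is closed in $\cM$. The set $\mathcal C\setminus\cR_\gamma$ is also closed, because a limit of minimizers with conjugate endpoints is again such a minimizer. So $\cR_\gamma$ is locally closed and has empty interior. Hence it is nowhere dense.
\end{proof}

\section{Finite groups of translations and Killing fields}

Let $\cN$ be the union of the sets $\cR_\gamma$ over all $\gamma\in G$ that have finite order prime to $r(G)$ and a non-transitive centralizer. The set $\cR_\gamma$ depends only on the conjugacy class of $\gamma$, and there are countably many classes of finite order. By theorem \ref{t2}, $\cN$ is meagre and has measure zero.

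To pass from elements to groups we use two classical results.

\smallskip
{\bf Wolf's theorem} \cite{W61}. A finite group of Clifford--Wolf translations of a round sphere has a transitive centralizer in the orthogonal group. Such a group is cyclic, binary dihedral, or binary polyhedral. In particular, it is cyclic if its order is not divisible by $4$.

\smallskip
{\bf Onishchik's classification} \cite{On}. Let a compact simple Lie algebra $\f l$ be the sum of two proper subalgebras $\f p$ and $\f k$, where $\f k$ has maximal rank. Then, up to isomorphism of the pair $(\f l,\f p)$, one of the following holds:

1) $(\f l,\f p)=(su(2n),sp(n))$, $n\ge2$, and $\f k$ is the stabilizer of a complex line;

2) $(\f l,\f p)=(so(2n),so(2n-1))$, $n\ge4$, and $\f k$ is the centralizer of an orthogonal complex structure;

3) $\f l=so(7)$, $\f p$ is of type $G_2$, and $\f k$ is conjugate to $so(6)$ or to $so(5)\oplus so(2)$.

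\begin{proof}[Proof of theorem \ref{t1}]
Since $g\notin\cN$, every $\gamma\in\Gamma$ has a transitive centralizer. Denote fixed subalgebras by superscripts, so that $\f g=\f h+\f g^\gamma$. It suffices to prove $\f g=\f h+\f g^\Gamma$, because the centralizer of $\Gamma$ then acts transitively on $\Gamma\backslash M$.

Let $I$ be the set of indices $i$ such that $\Gamma$ acts nontrivially on the simple ideal $\f g_i$. A group is not a union of two proper subgroups. So for distinct $i,j\in I$, some $\gamma\in\Gamma$ acts nontrivially on both $\f g_i$ and $\f g_j$. By lemma \ref{indep}, the ideals $\f a_i$, $i\in I$, are pairwise orthogonal. Hence the projection of $\f h$ to $\bigoplus_{i\in I}\f g_i$ is $\bigoplus_{i\in I}\f h_i$.

It remains to show that $\f g_i=\f h_i+\f g_i^\Gamma$ for each $i\in I$. We may assume $\f h_i\ne\f g_i$. Let $\Gamma_i$ be the image of $\Gamma$ in the adjoint group of $\f g_i$. For every $\gamma\ne1$ in $\Gamma_i$, the decomposition $\f g_i=\f h_i+\f g_i^\gamma$ is in Onishchik's list. Moreover, $\gamma$ is central in the connected group with Lie algebra $\f g_i^\gamma$.

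\smallskip
{\bf Case 1.} Every nontrivial element of $\Gamma_i$ is represented by a complex reflection of $\mathbb C^{2n}$. The product of two reflections with distinct root lines has the eigenvalue $1$ with multiplicity exactly $2n-2$. Since $n\ge2$, it has no eigenvalue of multiplicity at least $2n-1$. So it is neither a scalar nor a scalar multiple of a reflection. Hence all the reflections have the same root line, and $\f g_i^\Gamma=\f g_i^\gamma$ for any $\gamma\neq1$ in $\Gamma_i$.

\smallskip
{\bf Case 2.} Every element of the preimage of $\Gamma_i$ in $SO(2n)$ has the form $\cos t+J\sin t$, where $J$ is an orthogonal complex structure. So it is a Clifford--Wolf translation of $S^{2n-1}=SO(2n)/SO(2n-1)$. Wolf's theorem gives $\f g_i=\f h_i+\f g_i^\Gamma$.

\smallskip
{\bf Case 3.} Here $r(G)$ is even, so $\Gamma_i\subset SO(7)$ has odd order. This excludes $so(6)$, and every element of $\Gamma_i$ is a rotation in a $2$-plane. Its lifts to $Spin(7)$ have the form $\cos t+e_1e_2\sin t$ with orthonormal $e_1,e_2$. They are Clifford--Wolf translations of the sphere $S^7$ in the spin representation. The preimage of $\Gamma_i$ has order not divisible by $4$, so it is cyclic by Wolf's theorem. Thus $\f g_i^\Gamma=\f g_i^\gamma$ for a generator $\gamma$ of $\Gamma_i$.
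\end{proof}

\begin{proof}[Proof of corollary \ref{c1}]
Write $X=X_1+\dots+X_l$, where the $X_i$ are nonzero elements of distinct simple ideals $\f g_i$. By \cite[Theorems 1 and 2]{Nik}, these ideals are pairwise $g$-orthogonal at every point of $M$, and each $X_i$ has constant length. Moreover, for each $i$, either all elements of $\f g_i$ have constant length, or $X_i$ spans the center of its centralizer in $\f g_i$.

In the first case, let $Y_i$ be a regular element of a Cartan subalgebra of $\f g_i$ containing $X_i$. In the second case, let $Y_i$ be a nonzero multiple of $X_i$. In both cases we can arrange that $\exp Y_i=1$. Then $Y=\sum Y_i$ has constant length, and its centralizer is contained in that of $X$.

The integral curves of a Killing field of constant length are geodesics. So for a large prime $p$, the element $\gamma=\exp(Y/p)$ is a Clifford--Wolf translation of order $p$ with displacement less than the injectivity radius. For large $p$, its centralizer in $\f g$ equals that of $Y$. Since $g\notin\cN$, this centralizer is transitive.
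\end{proof}

\section{Unsolved questions}

\begin{question}
Does theorem \ref{t1} remain true without the regularity assumption?
\end{question}

Without regularity the minimizers need not form a vector field, so the proofs of lemma \ref{one} and proposition \ref{key} do not apply.

\begin{question}
What is the analogue of theorem \ref{t1} for disconnected $G$?
\end{question}

For an outer automorphism the centralizer need not have maximal rank, and we have used this property throughout.

\begin{question}
Is the arithmetic assumption needed in theorem \ref{t2}?
\end{question}

Example \ref{e2} shows only that it is needed for non-cyclic groups.

\end{document}
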